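# A short proof of the Galois theorem for differential schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noohi and Tomašić proved that the objects split by a pre-Picard–Vessiot morphism of differential schemes are equivalent to the actions of its Galois precategory, which is a groupoid when the morphism is Picard–Vessiot. We prove this from the definitions, using one lemma about a commutative square. The proof needs no adjoint functor, coherence isomorphism or categorical Galois theorem. We also make explicit a closure condition that the original proof uses tacitly, and show that it cannot be omitted.

## 1. Introduction

**Known results.** Janelidze [J] placed affine Picard–Vessiot theory within categorical Galois theory. Noohi and Tomašić [NT, Theorem 6.11] extended it to arbitrary differential schemes. Theirs is the only proof I know, and it has four stages.

1. Construct a partial left adjoint to the functor $C_Z$ of constant objects, and deduce that $C_Z$ is fully faithful when $Z$ is simple [NT, 2.10, 2.11, 2.14, 4.24, 4.38].
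2. Assemble the $C_Z$ into a pseudonatural transformation [NT, 6.2].
3. Quote the indexed Galois theorem [BJ, 7.5.3], which goes back to Janelidze, Schumacher and Street [JSS].
4. Reduce the Picard–Vessiot case to the pre-Picard–Vessiot case [NT, 6.8–6.10].

Lucatelli Nunes [LN] proves the theorem of [JSS] by commuting bilimits, and Rennie [R] proves a quasicategorical version by lifting conditions. These would replace only stage 3.

**What is new.** We replace stages 1–3, including the quoted theorem, by one short lemma. Over a simple differential scheme, a trivialisation is both a pullback and a colimit. In [NT, 2.11] these two universal properties are used for arrows within one fibre. We use them for arrows over an *arbitrary* morphism of the base. This takes no extra work, and the result applies directly to the structure arrows of a descent datum, turning it into a Galois action. The underlying principle, that fully faithful functors transport descent data, is that of [JSS], but no separate theorem is needed to implement it.

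For stage 4 we perform the fibre product computation of [NT, 6.9] in all degrees at once. One isomorphism then gives both simplicity and all the groupoid axioms.

Section 2 gives the definitions and statement. **The whole proof is Section 3**, which cites no result. It does not need two assumptions of [NT]: that the target of $f$ has a scheme of leaves, and that the functor $U$ is faithful. Sections 4 and 5 are complements.

## 2. Definitions and statement

All schemes and morphisms are over a fixed scheme $S$. The definitions are those of [NT], written in the language of fibred categories.

**Fibrations.** We regard a pseudofunctor $\mathcal P:\mathrm{Sch}_{/S}^{\rm op}\to\mathbf{Cat}$ as a fibred category $p:\mathcal P\to\mathrm{Sch}_{/S}$. An arrow over an identity is *vertical*. Recall three standard facts.

- If $c$ is cartesian, then $ca$ is cartesian if and only if $a$ is.
- A vertical arrow is cartesian if and only if it is invertible.
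- A natural transformation with cartesian components has the same unique factorisation property as a single cartesian arrow. (Factor each component; naturality follows from uniqueness.)

**Precategories and actions.** Let $I$ be the category with objects $0,1,2$, generated by
$$d_0,d_1:1\to0,\qquad e:0\to1,\qquad r_0,m,r_1:2\to1$$
subject to
$$d_0e=d_1e=\mathrm{id},\qquad d_0m=d_0r_0,\qquad d_1m=d_1r_1,\qquad d_0r_1=d_1r_0 .$$
A *precategory* is a diagram of shape $I$. A cocone on it is just an arrow out of its $0$-th term that coequalises $d_0,d_1$. So its colimit is the coequaliser of $d_0,d_1$.

An *action* of a precategory $D$ in a fibration is a lift of $D$ to the total category in which every arrow is cartesian. Morphisms of actions are vertical natural transformations. The category of actions in $\mathcal P$ is written $\mathcal P^D$. Since a cartesian arrow $A\to B$ over $u$ is an isomorphism $A\cong u^*B$, this is the usual definition without chosen pullbacks [NT, 2.4, 2.7].

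**Differential schemes.** A differential scheme $Z$ is a scheme with an $S$-derivation $\delta$ of $\mathcal O_Z$. Ordinary schemes carry the zero derivation. Fibre products are those of the underlying schemes, with derivation $\delta\otimes1+1\otimes\delta$.

The derivation is encoded in a precategory $Z^\bullet$ with terms
$$Z^0=Z,\qquad Z^1=Z[\epsilon]/(\epsilon^2),\qquad Z^2=Z[\epsilon_0,\epsilon_1]/(\epsilon_0,\epsilon_1)^2 .$$
On functions, $d_0,d_1$ send $a$ to $a$ and $a+\epsilon\,\delta a$. The maps $e,r_0,m,r_1$ send $a+b\epsilon$ respectively to
$$a,\qquad a+b\epsilon_0,\qquad a+b(\epsilon_0+\epsilon_1),\qquad a+\epsilon_0\,\delta a+b\epsilon_1 .$$
Thus a cocone $Z^\bullet\to T$ is a differential morphism from $Z$ to the ordinary scheme $T$.

Put $\delta\mathcal P(Z)=\mathcal P^{Z^\bullet}$. These categories form a fibration $\delta\mathcal P$ over differential schemes. An arrow over $u:Z\to Z'$ is a natural transformation over the induced map $Z^\bullet\to Z'^\bullet$. Pullback is termwise, so an arrow is cartesian exactly when its components are.

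**Quotients and simplicity.** A *quotient* of $Z$, or categorical scheme of leaves, is a universal differential morphism $\eta_Z:Z\to\pi_0Z$ to an ordinary scheme. It is a coequaliser, hence an epimorphism of schemes. When the quotients exist, $u:Z\to Z'$ induces a unique $\bar u:\pi_0Z\to\pi_0Z'$ with $\bar u\,\eta_Z=\eta_{Z'}u$.

A *trivialisation* of $A\in\delta\mathcal P(Z)$ is a cocone $q:A\to Q$ in $\mathcal P$ that lies over $\eta_Z$ and has cartesian components. Pulling back any $Q\in\mathcal P(\pi_0Z)$ gives a trivialisation $C_ZQ\to Q$, and this defines the functor $C_Z$. We call $A$ *trivial* if it has a trivialisation, that is, if $A\cong C_ZQ$ for some $Q$.

The differential scheme $Z$ is *$\mathcal P$-simple* if it has a quotient and every trivialisation over $Z$ is a colimit cocone in the total category $\mathcal P$. This is the universality of the coequaliser in [NT, 4.37].

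**The Galois precategory.** Let $f:X\to Y$ be a morphism of differential schemes. Put $X_n=X\times_Y\dots\times_YX$, with $n+1$ factors. The first three form a precategory $X_\bullet$. Here $d_0,d_1$ are the projections, $e$ is the diagonal, and $r_0,m,r_1$ send $(x,y,z)$ to $(x,y),(x,z),(y,z)$.

A *descent datum* is an action of $X_\bullet$ in $\delta\mathcal P$. The morphism $f$ is of *effective descent* for $\delta\mathcal P$ if pullback is an equivalence from $\delta\mathcal P(Y)$ to descent data.

Let $\mathrm{Split}_C(f)$ be the full subcategory of those $P\in\delta\mathcal P(Y)$ for which $f^*P$ is trivial. When the quotients $G_n=\pi_0X_n$ exist for $n\le2$, they form the *Galois precategory* $\mathrm{Gal}[f]$.

The morphism $f$ is *pre-Picard–Vessiot* for $\mathcal P$ if it is of effective descent for $\delta\mathcal P$ and $X_0,X_1,X_2$ are $\mathcal P$-simple.

**Picard–Vessiot morphisms.** Let $\mathcal S$ be a class of scheme morphisms stable under base change, viewed as a fibration. As in [NT, 4.39], $Z$ is *$\mathcal S$-simple* if it has a quotient and $Z\times_{\pi_0Z}T\to T$ is a quotient for every $T\to\pi_0Z$ in $\mathcal S$.

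Let $U:\mathcal P\to\mathcal S$ be a morphism of fibrations. Of the reflection axiom [NT, 6.2(8)], we require only the case of trivialisations:

> **(R)** If $Q\in\mathcal P(\pi_0Z)$ and $Z\times_{\pi_0Z}UQ$ is $\mathcal S$-simple, with quotient its projection to $UQ$, then $C_ZQ\to Q$ is a colimit cocone.

The morphism $f$ is *Picard–Vessiot* for $U$ if it is of effective descent for $\delta\mathcal P$, $X$ is $\mathcal S$-simple, and $f$ is *auto-split*. The last condition says that $f\in\mathcal S$ and that, for some $s:H\to G_0$ in $\mathcal S$,
$$X\times_YX\cong X\times_{G_0}H$$
as differential schemes over the first factor $X$.

In this definition, the simplicity of $X$ must extend to iterated base changes:

> **(H)** The projection $X\times_{G_0}T\to T$ is a quotient whenever $T\to G_0$ is a finite composite of morphisms in $\mathcal S$.

If such composites lie in $\mathcal S$, then (H) just repeats that $X$ is $\mathcal S$-simple. This is so for both classes used in the applications of [NT]: all morphisms, and quasi-projective morphisms over a field. For general $\mathcal S$, the proof of [NT, 6.9] takes for granted that $\mathcal S$-base changes of an $\mathcal S$-simple scheme are $\mathcal S$-simple, which implies (H). So (H) is already used in [NT]. Section 5 shows that part (b) below is false without it.

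**Theorem** (Noohi–Tomašić).

**(a)** *If $f$ is pre-Picard–Vessiot for $\mathcal P$, there is an equivalence of categories*
$$\mathrm{Split}_C(f)\simeq\mathcal P^{\mathrm{Gal}[f]} .$$

**(b)** *If $f$ is Picard–Vessiot for $U$, with (H) understood, then $f$ is pre-Picard–Vessiot for $\mathcal P$ and $\mathrm{Gal}[f]$ is a groupoid. Thus $\mathrm{Split}_C(f)$ is equivalent to the category of $\mathcal P$-actions of this groupoid.*

## 3. The proof

**Lemma.** *Let $u:Z\to Z'$ be a morphism of $\mathcal P$-simple differential schemes. Let $q:A\to Q$ and $q':A'\to Q'$ be trivialisations over $Z$ and $Z'$. Commutativity of the square*
$$\begin{array}{ccc}
A&\xrightarrow{\ \ a\ \ }&A'\\
{\scriptstyle q}\big\downarrow\ &&\ \big\downarrow{\scriptstyle q'}\\
Q&\xrightarrow{\ \ b\ \ }&Q'
\end{array}$$
*defines a bijection between arrows $a$ over $u$ and arrows $b$ over $\bar u$. These bijections respect identities and composition, and $a$ is cartesian if and only if $b$ is.*

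*Proof.* Given $b$, the cocone $bq$ lies over $\bar u\,\eta_Z=\eta_{Z'}u$. Since $q'$ is cartesian, $bq=q'a$ for a unique $a$ over $u$.

Given $a$, we have $q'a=bq$ for a unique $b$, since $q$ is a colimit. Applying $p$ gives $p(b)\eta_Z=\eta_{Z'}u$, so $b$ lies over $\bar u$.

Identities correspond, and composites correspond because squares paste. Hence vertical isomorphisms correspond.

If $b$ is cartesian, then so is $q'a=bq$, and therefore so is $a$. In general, write $b=b_1b_0$ with $b_1$ cartesian and $b_0$ vertical. Using the trivialisation of the intermediate object given by $C_Z$, we get $a=a_1a_0$ with $a_1$ cartesian and $a_0$ vertical. If $a$ is cartesian, then $a_0$ is invertible. So $b_0$ is invertible and $b$ is cartesian. ∎

Taking for $b$ the cartesian arrow $\bar u^*Q'\to Q'$ gives $u^*A'\cong C_Z(\bar u^*Q')$. So *the pullback along $u$ of a trivial object is trivial*.

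### Proof of (a)

Let $Q_\bullet$ be an action of $\mathrm{Gal}[f]$, and put $A_n=C_{X_n}Q_n$ for $n=0,1,2$. The Lemma turns the arrows of $Q_\bullet$ into cartesian arrows between the $A_n$ that satisfy the same relations. So $A_\bullet$ is a descent datum.

The Lemma also matches families of vertical arrows $Q_n\to Q'_n$ with families of vertical arrows $A_n\to A'_n$. Since it respects composition, one family is natural exactly when the other is. Hence $Q_\bullet\mapsto A_\bullet$ is a fully faithful functor.

Its essential image consists of the descent data with $A_0$ trivial. Indeed, in such a datum $A_1$ and $A_2$ are pullbacks of $A_0$, so they are trivial too. Choose trivialisations $A_n\to Q_n$. The Lemma, read in the other direction, makes the $Q_n$ into an action whose image is isomorphic to $A_\bullet$.

Finally, the descent datum of $P\in\delta\mathcal P(Y)$ has $A_0=f^*P$. So effective descent identifies the descent data having $A_0$ trivial with $\mathrm{Split}_C(f)$. ∎

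### Proof of (b)

Since $X$ is $\mathcal S$-simple, $X_1\cong X\times_{G_0}H$ has quotient $G_1=H$. For points with values in any scheme, write $[x]\in G_0$ and $[x,y]\in G_1$ for the images of $x\in X$ and $(x,y)\in X_1$. The two projections induce $s,t:G_1\to G_0$, with $s[x,y]=[x]$ and $t[x,y]=[y]$.

Auto-splitting says: *given $x$ and $g\in G_1$ with $s(g)=[x]$, there is a unique $y$ with $f(y)=f(x)$ and $[x,y]=g$.*

Let $H_0=G_0$, and let $H_n=G_1\times_{t,s}\dots\times_{t,s}G_1$ be the scheme of strings of $n$ composable arrows. Applying auto-splitting $n$ times shows that the differential morphism
$$X_n\longrightarrow X\times_{G_0}H_n,\qquad (x_0,\dots,x_n)\longmapsto\bigl(x_0;\,[x_0,x_1],\dots,[x_{n-1},x_n]\bigr)\tag{$*$}$$
is an isomorphism.

*Simplicity.* The map $H_n\to H_{n-1}$ that forgets the last arrow is a base change of $s$, so it lies in $\mathcal S$. By $(*)$ and (H), $X_n$ has quotient $H_n$. For $Q\in\mathcal P(H_n)$, (H) also shows that
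$$X_n\times_{H_n}UQ\cong X\times_{G_0}UQ$$
is $\mathcal S$-simple with quotient $UQ$. By (R), $X_n$ is $\mathcal P$-simple. So $f$ is pre-Picard–Vessiot.

*Groupoid axioms.* We have just seen that $G_2=G_1\times_{t,s}G_1$, with projections $r_0,r_1$. The maps $e$, $m$ and the swap of $X\times_YX$ induce a unit, a product and an inverse satisfying
$$1_{[x]}=[x,x],\qquad [x,y]\,[y,z]=[x,z],\qquad [x,y]^{-1}=[y,x].$$
Each groupoid axiom is an equality of two morphisms out of some $H_n$ with $n\le3$. It can be checked after composing with the epimorphism $X_n\to H_n$, where it is immediate from these formulas. For example, both sides of the associative law send $(x_0,\dots,x_3)$ to $[x_0,x_3]$. ∎

## 4. Complement: the polarised theorem

The geometric form of the theorem [NT, Theorem 7.7] also follows quickly.

Let $\mathcal P(T)$ consist of pairs $(V,L)$, with $V\to T$ of finite type and $L$ a relatively ample invertible sheaf. An arrow $(V,L)\to(V',L')$ over $T\to T'$ is a compatible morphism $g:V\to V'$ with an isomorphism $g^*L'\to L$. Let $\mathcal S$ be the class of all morphisms, and let $U$ forget $L$.

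We use Grothendieck's theorem that *faithfully flat quasi-compact morphisms of schemes are of effective descent for $\mathcal P$* [SGA1, Exposé VIII, in particular 7.8].

**Corollary.** *If $f$ is faithfully flat, quasi-compact and auto-split, and $X$ is $\mathcal S$-simple, then $f$ is Picard–Vessiot for $U$. Hence the polarised differential schemes over $Y$ split by $f$ are equivalent to the polarised actions of the groupoid $\mathrm{Gal}[f]$.*

*Proof.* Condition (H) is automatic, so we check effective descent and (R).

Each $f^i:X^i\to Y^i$ is a base change of $f$. A descent datum for $f$ in $\delta\mathcal P$ is an $I$-diagram of descent data for the $f^i$ in $\mathcal P$, joined by termwise cartesian arrows. By Grothendieck's theorem its terms descend to objects $P^i\in\mathcal P(Y^i)$. Its arrow over $\alpha:i\to j$ is an isomorphism between the descent data of $P^i$ and $\alpha^*P^j$, so it descends uniquely. Uniqueness preserves the relations of $I$. Morphisms descend uniquely in the same way. So $f$ is of effective descent for $\delta\mathcal P$.

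For (R), let $Q=(V,L)$, and suppose that $\eta:Z\times_{\pi_0Z}V\to V$ is a quotient after every base change. Consider a cocone from $C_ZQ$ to $(V',L')\in\mathcal P(T')$. Its scheme morphisms factor uniquely through maps $\pi_0Z\to T'$ and $g:V\to V'$, which are compatible because $\eta$ is an epimorphism.

What remains is an isomorphism $\chi:\eta^*g^*L'\to\eta^*L$ with $d_0^*\chi=d_1^*\chi$. Over an open $W\subseteq V$ on which $g^*L'$ and $L$ are free, $\chi$ is a unit $c$ with $c=c+\epsilon\,\delta c$. This is a differential morphism $\eta^{-1}W\to\mathbb G_{m,S}$, so it factors uniquely through $W$. By uniqueness, these factorisations glue to a unique isomorphism $g^*L'\to L$ inducing $\chi$. ∎

## 5. Complement: (H) cannot be omitted

We give an example satisfying every other hypothesis of (b), with $U$ faithful, in which the equivalence fails.

Let $R=\mathbb R[x,y]/(x^2,y^2)$, with $\delta x=0$ and $\delta y=xy$. Its ring of constants is $B=\mathbb R\oplus\mathbb Rx\oplus\mathbb Rw$, where $w=xy$. Put
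$$S=\operatorname{Spec}B,\qquad X=Y=\operatorname{Spec}R,\qquad f=\mathrm{id}.$$
Write $T_{\mathbb C}=T\otimes_{\mathbb R}\mathbb C$. A morphism from a one-point scheme lands in an affine open. Hence $\pi_0X=S$ and $\pi_0(X_{\mathbb C})=S_{\mathbb C}$.

If $-1$ is a square in $\Gamma(T,\mathcal O_T)$, let $\mathcal S(T)$ consist of all $T$-schemes. Otherwise let it consist of those isomorphic to $T$ or $T_{\mathbb C}$. This class is stable under base change, and $X$ is $\mathcal S$-simple. The identity $f$ is auto-split and is of effective descent for any fibration.

Call an $S$-scheme $T$ *special* if $w=0$ in $\mathcal O_T/x\mathcal O_T$. Then $X$ is special and $S$ is not. Any scheme mapping to a special scheme is special.

Let $\mathcal P(T)$ have two objects, with no nonidentity endomorphisms. They are uniquely isomorphic if $T$ is special, and have no arrows between them otherwise. Pullback is the identity on objects. Let $U$ send both objects to $T_{\mathbb C}$ and all vertical arrows to the identity. Then $U$ is faithful. Every arrow of $\mathcal P$ is cartesian, so here (R) is the full axiom [NT, 6.2(8)].

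To check (R), put $T=\pi_0Z$, and suppose that $Z_{\mathbb C}$ is $\mathcal S$-simple with quotient $T_{\mathbb C}$. Since $\mathcal S(T_{\mathbb C})$ contains all $T_{\mathbb C}$-schemes, $Z_{\mathbb C}\to T_{\mathbb C}$ remains an epimorphism modulo $x$. Comparing $w$ and $0$ as maps to $\mathbb A^1_S$ shows that $Z$ is special if and only if $T$ is. So $\eta_Z^*:\mathcal P(T)\to\mathcal P(Z)$ is an isomorphism of categories. Given a cocone on $C_ZQ$, its base morphism factors uniquely through $T$, and its vertical part then descends uniquely. This proves (R).

However, $\mathrm{Split}_C(f)$ has one isomorphism class, because $X$ is special, while $\mathcal P^{\mathrm{Gal}[f]}\simeq\mathcal P(S)$ has two.

## References

- **[BJ]** F. Borceux and G. Janelidze, *Galois Theories*, Cambridge Studies in Advanced Mathematics 72, Cambridge University Press, 2001.
- **[J]** G. Janelidze, *Galois theory in categories: the new example of differential fields*, in Categorical Topology and its Relation to Analysis, Algebra and Combinatorics (Prague, 1988), World Scientific, 1989, 369–380.
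- **[JSS]** G. Janelidze, D. Schumacher and R. Street, *Galois theory in variable categories*, Applied Categorical Structures 1 (1993), 103–110.
- **[LN]** F. Lucatelli Nunes, *Pseudo-Kan extensions and descent theory*, Theory and Applications of Categories 33 (2018); arXiv:1606.04999.
- **[NT]** B. Noohi and I. Tomašić, *Galois theory of differential schemes*, arXiv:2407.21147.
- **[R]** J. Rennie, *The unreasonable efficacy of the lifting condition in higher categorical Galois theory I: a quasicategorical Galois theorem*, arXiv:2409.03347.
- **[SGA1]** A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Mathematics 224, Springer, 1971.
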